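\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\kx}{K[x]}
\newcommand{\La}{\Lambda}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\bi}{b_\infty}
\newcommand{\ti}{t_\infty}
\newcommand{\gi}{\Gamma_\infty}
\newcommand{\ml}{\operatorname{mult}}
\newcommand{\kp}{\operatorname{KP}}
\newcommand{\inm}{\operatorname{in}_\mu}
\newcommand{\phmn}{\Phi_{\mu,\nu}}

\title[Limit key polynomials and division]{Limit key polynomials and division with remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi$ be a limit key polynomial of an unbounded continuous MacLane chain of valuations on $\kx$, of any rank and characteristic. We give a short proof of the identity $\ti\bi=\ml(\phi)$ of Alberich-Carrami\~nana, Boix, Fern\'andez, Gu\`ardia, Nart and Ro\'e. It starts from the definitions and uses only the Leibniz rule, division with remainder and the ultrametric inequality.

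The same argument gives their comparison theorem between MacLane--Vaqui\'e and abstract key polynomials.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(K,v)$ be a valued field, and take a continuous MacLane chain of valuations on $\kx$,
$$
\rho_0<\rho_1<\cdots<\rho_i<\cdots,\qquad \rho_i=[\rho_{i-1};\chi_i,\be_i],\quad \deg(\chi_i)=m.
$$
A \emph{limit key polynomial} of the chain is a monic $\phi\in\kx$ of least degree whose values $\rho_i(\phi)$ do not become constant.

Three positive integers are attached to these data. The \emph{numerical character} $\ti$ is the eventual value of $t_i$, the last index at which the $\chi_i$-expansion of $\phi$ attains the value $\rho_i(\phi)$. The integer $\bi$ is the eventual value of $b_i$, the last index attaining the maximum
$$
\ep_i=\max_{b\ge1}\ \frac{\be_i-\rho_i(\partial_b\chi_i)}{b},
$$
where $\partial_b$ is the $b$-th Hasse derivative. The third one, $\ml(\phi)$, is the first $b\ge1$ with $\partial_b\phi\ne0$.

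M. Alberich-Carrami\~nana, A.F. Boix, J. Fern\'andez, J. Gu\`ardia, E. Nart and J. Ro\'e proved in \cite[Thm.4.11]{A} that
\begin{equation}\label{tibi}
\ti\,\bi=\ml(\phi)
\end{equation}
whenever the $\be_i$ are unbounded in the value group of the chain. Their proof treats two inequalities separately, and it depends on the following results.
\begin{itemize}
\item The $\chi_i$ are abstract key polynomials. This is shown by an induction based on the MacLane--Vaqui\'e structure theorem \cite[Prop.2.15]{A}.
\item The estimates for derivatives of $\chi_i$-expansions, and their cases of equality, taken from \cite{Dec,hmos,NS}.
\item The computation of the residual polynomials of $\phi$ \cite[Prop.4.1, Cor.4.2]{A}.
\item Two further results of \cite{hmos}: $\ti$ is a power of the residue characteristic exponent, and the value of $\partial_{\bi}\chi_i$ becomes constant.
\end{itemize}
Nart and Novacoski later reproved several of these ingredients, and they quote (\ref{tibi}) from \cite{A} in \cite[Thm.5.18]{NN}. We know of no other proof of (\ref{tibi}).

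\medskip

The proof given here assumes none of these results. We regard
$$
w(f)=\min_{b\ge0}\ \bigl(\rho_i(\partial_bf)+b\,\ep_i,\ -b\bigr)
$$
as a valuation with values in a lexicographic product. Dividing $\chi_i$ by a polynomial $a$ of smaller degree, one sees that the second coordinate of $w(a)$ is zero. The terms of a $\chi_i$-expansion then have pairwise different $w$-values, so there is no cancellation to control, and the second coordinate of $w(\phi)$ is $-t_ib_i$. On the other hand, $\ep_i\ge\be_i/m$ is unbounded while the derivatives of $\phi$ have stable values. So this coordinate is eventually $-\ml(\phi)$.

Section \ref{secPre} collects definitions. Sections \ref{subsecW} and \ref{subsecR} deal with $w$, and section \ref{secLKP} proves the existence of $\ti$, $\bi$ and the identity (\ref{tibi}), which is Theorem \ref{main}. Section \ref{subsecComp} is not needed for this. There we derive the comparison theorems \cite[Thms.2.17, 2.18]{A}, and only there do we use quoted results beyond the construction of augmented valuations.

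\medskip

Several ideas come from earlier work. The Newton polygon of $f(x+y)$ as a polynomial in $y$ is used by Bengu\c{s}-Lasnier \cite[Sec.3]{BL}, in a proof that he credits to F.-V. Kuhlmann. Perturbing a value by an infinitesimal is a standard device; see for instance \cite[Sec.4]{Dut}. For a polynomial already known to be an abstract key polynomial, formula (\ref{formula}) below repackages derivative estimates of \cite{Dec,hmos}, and it has relatives in terms of roots in \cite{BL,DN,NSS}. Playing the growth of $\ep_i$ against the stability of $\partial_b\phi$ is also the last step in \cite{A}.

The simplification comes from obtaining (\ref{formula}) directly from condition (R) of section \ref{subsecR}, which is immediate for augmentations. Leloup \cite{Lel} described abstract key polynomials $Q$ by means of division by $Q$. In (R), the polynomial $Q$ is the dividend.

\section{Preliminaries}\label{secPre}

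\subsection{Valuations and augmentations}
Fix a divisible ordered abelian group $\La$, large enough to contain all values under consideration. The letters $\mu,\nu,\rho$ stand for valuations $\kx\to\La\cup\{\infty\}$ extending $v$. The support $\nu^{-1}(\infty)$ is allowed to be a non-zero prime ideal.

Let $Q\in\kx$ be monic and non-constant. Each $f\in\kx$ has a unique \emph{$Q$-expansion} $f=\sum_s a_sQ^s$ with $\deg(a_s)<\deg(Q)$. Put
$$
\nu_Q(f)=\min_s\ \nu(a_sQ^s).
$$
If this value is finite, let $t_Q(f)$ be the largest $s$ attaining it.

We write $\mu\le\nu$ if $\mu(f)\le\nu(f)$ for every $f$. In that case, $\phmn$ denotes the set of monic polynomials of least degree on which $\mu$ and $\nu$ differ. It is empty if $\mu=\nu$.

Let $\inm f$ be the initial term of $f$ in the graded algebra of $\mu$, which is a domain. The notations $f\sim_\mu g$ and $f\mid_\mu g$ mean $\inm f=\inm g$ and $\inm f\mid\inm g$, respectively. A monic $\chi$ is a \emph{MacLane--Vaqui\'e (MLV) key polynomial} for $\mu$ if $\inm\chi$ is a prime element and $\chi\nmid_\mu f$ for all non-zero $f$ of smaller degree. These polynomials form a set $\kp(\mu)$, and $\deg(\mu)$ is the least of their degrees.

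Given $\chi\in\kp(\mu)$ and $\be>\mu(\chi)$, the \emph{ordinary augmentation} $\mu'=[\mu;\chi,\be]$ is the valuation $\mu'>\mu$ defined on $\chi$-expansions by
$$
\mu'\Bigl(\sum\nolimits_s a_s\chi^s\Bigr)=\min_s\ \{\mu(a_s)+s\be\};
$$
see \cite{mcla,Vaq}. This formula shows that $\chi\in\Phi_{\mu,\mu'}$ and $\mu'_\chi=\mu'$.

\subsection{Hasse derivatives}
The operators $\partial_b$ are defined by $f(x+y)=\sum_{b\ge0}(\partial_bf)\,y^b$. They are linear and obey the Leibniz rule $\partial_b(fg)=\sum_{j+k=b}\partial_jf\,\partial_kg$.

Let $f$ be non-constant, and let $\ml(f)=\min\{b\ge1\mid\partial_bf\ne0\}$. If $\nu(f)=\infty$, put $\ep(f)=\infty$. Otherwise, put
$$
\ep(f)=\max\Bigl\{\frac{\nu(f)-\nu(\partial_bf)}{b}\ \Big|\ b\ge1,\ \nu(\partial_bf)<\infty\Bigr\},
$$
let $I(f)$ be the set of indices attaining the maximum, and let $b(f)=\max I(f)$. The index $b=\deg(f)$ always takes part, since for it $\partial_bf$ is the leading coefficient of $f$.

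A monic non-constant $Q$ is an \emph{abstract key polynomial} for $\nu$ if $\ep(a)<\ep(Q)$ whenever $0<\deg(a)<\deg(Q)$.

\section{Abstract key polynomials}\label{secAKP}

Throughout this section, a valuation $\nu$ on $\kx$ is fixed.

\subsection{A valuation defined by Taylor expansions}\label{subsecW}
Order $\La\times\Z$ lexicographically and take $\ga\in\La$. For $f\in\kx$, define
$$
w_\ga(f)=\min_{b\ge0}\ T_b(f),\qquad T_b(f)=\bigl(\nu(\partial_bf)+b\ga,\ -b\bigr),
$$
where $T_b(f)=\infty$ if $\nu(\partial_bf)=\infty$. For $f\ne0$ the minimum is finite and is attained at a single index $d_\ga(f)\ge0$. Thus, $d_\ga(f)$ is the largest $b\ge0$ minimizing $\nu(\partial_bf)+b\ga$.

The next statement is Gauss's lemma for the polynomials $f(x+y)$.

\begin{lemma}\label{gauss}
The map $w_\ga$ is a valuation on $\kx$. In particular, $d_\ga(fg)=d_\ga(f)+d_\ga(g)$ for non-zero $f,g$.
\end{lemma}

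\begin{proof}
Each $T_b$ satisfies the ultrametric inequality, hence so does $w_\ga$. For non-zero $f,g$, the Leibniz rule gives
$$
T_b(fg)\ge\min_{j+k=b}\ \{T_j(f)+T_k(g)\}\ge w_\ga(f)+w_\ga(g).
$$
The sum $T_j(f)+T_k(g)$ equals the right-hand side for just one pair, $(j,k)=(d_\ga(f),d_\ga(g))$. So both inequalities are equalities for $b=d_\ga(f)+d_\ga(g)$.
\end{proof}

If $d_\ga(f)=0$, then $w_\ga(f)=(\nu(f),0)$. For non-constant $f$, the definitions of $\ep(f)$ and $b(f)$ say that
\begin{equation}\label{dict}
\ep(f)<\ga\iff d_\ga(f)=0,\qquad\quad \ep(f)=\ga\ \Longrightarrow\ w_\ga(f)=(\nu(f),-b(f)).
\end{equation}

\subsection{Division with remainder}\label{subsecR}
Let $Q\bmod a$ be the remainder of the division of $Q$ by $a$. For a monic non-constant $Q$, consider the condition
\begin{equation}
\nu(Q\bmod a)<\nu(Q)\quad\text{ for all }a\in\kx\text{ with }0<\deg(a)<\deg(Q).\tag{R}
\end{equation}
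In such a division $Q=qa+r$, all of $q$, $a$, $r$ have degree less than $\deg(Q)$.

\begin{lemma}\label{PhiR}
If $\mu<\nu$, then every $Q\in\phmn$ satisfies {\rm(R)}.
\end{lemma}

\begin{proof}
Write $Q=qa+r$ as above. Since $\mu$ and $\nu$ agree on $q$, $a$ and $r$,
$$
\nu(Q)>\mu(Q)\ge\min\{\mu(qa),\mu(r)\}=\min\{\nu(qa),\nu(r)\}.
$$
This forces $\nu(qa)=\nu(r)<\nu(Q)$.
\end{proof}

\begin{proposition}\label{key}
Suppose that $Q$ satisfies {\rm(R)} and $\nu(Q)<\infty$, and let $\ga=\ep(Q)$. Then $d_\ga(a)=0$ for all non-zero $a$ with $\deg(a)<\deg(Q)$. Moreover, for all non-zero $f\in\kx$,
\begin{equation}\label{formula}
w_\ga(f)=\bigl(\nu_Q(f),\ -t_Q(f)\,b(Q)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $\deg(a)$; constants are clear. For non-constant $a$, write $Q=qa+r$ with $\deg(r)<\deg(a)$. By (R) we have $\nu(r)<\nu(Q)$, and in particular $r\ne0$. The induction hypothesis and (\ref{dict}) give
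$$
w_\ga(r)=(\nu(r),0)<(\nu(Q),-b(Q))=w_\ga(Q).
$$
Hence $w_\ga(qa)=w_\ga(r)$. So $d_\ga(q)+d_\ga(a)=0$, and $d_\ga(a)=0$.

Now let $f=\sum_sa_sQ^s$ be a $Q$-expansion. Its non-zero terms have the values
$$
w_\ga(a_sQ^s)=\bigl(\nu(a_sQ^s),\ -s\,b(Q)\bigr).
$$
These are pairwise different, so $w_\ga(f)$ is the least of them. This is (\ref{formula}).
\end{proof}

\subsection{Comparison with MLV key polynomials}\label{subsecComp}
A reader interested only in (\ref{tibi}) may go on to section \ref{secLKP}.

\begin{corollary}\label{crit}
A monic non-constant $Q$ is an abstract key polynomial for $\nu$ if and only if it satisfies {\rm(R)}.
\end{corollary}

\begin{proof}
Suppose $\nu(Q)=\infty$, and let $g$ be the monic irreducible generator of the support. If $Q=g$, both conditions hold. Otherwise, both fail for $a=g$.

Suppose $\nu(Q)<\infty$ and let $\ga=\ep(Q)$. By Proposition \ref{key} and (\ref{dict}), condition (R) is sufficient. Conversely, let $Q$ be an abstract key polynomial and write $Q=qa+r$ as in (R). By (\ref{dict}), $d_\ga(qa)=0<d_\ga(Q)$. So $r\ne0$, and $d_\ga(r)=0$ too. Thus $w_\ga(Q)$ differs from both $w_\ga(qa)$ and $w_\ga(r)$, which forces $w_\ga(r)<w_\ga(Q)$. This reads $(\nu(r),0)<(\nu(Q),-b(Q))$, that is, $\nu(r)<\nu(Q)$.
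\end{proof}

We quote three basic facts on a valuation $\mu$. None of them involves derivatives.
\begin{itemize}
\item[(F1)] If $\chi\in\kp(\mu)$, then $\mu_\chi=\mu$ \cite[Prop.2.3]{KP}.
\item[(F2)] If $\kp(\mu)\ne\emptyset$ and $f\ne0$, then $\inm f$ is a unit if and only if $f\sim_\mu c$ for some $c$ with $\deg(c)<\deg(\mu)$ \cite[Prop.3.5]{KP}.
\item[(F3)] If $\mu<\nu$ and $Q\in\phmn$, then $Q\in\kp(\mu)$, and a non-zero $f$ satisfies $\mu(f)<\nu(f)$ if and only if $Q\mid_\mu f$ \cite[Thm.1.15]{Vaq}.
\end{itemize}

\begin{theorem}\label{comp}
Let $\mu\le\nu$ and $\phi\in\kp(\mu)$. Then $\phi$ is an abstract key polynomial for $\nu$ exactly in the following cases.
\begin{enumerate}
\item $\phi\in\phmn$. Here, $\nu_\phi=[\mu;\phi,\nu(\phi)]$.
\item $\phi\notin\phmn$ and $\deg(\phi)=\deg(\mu)$. Here, $\nu_\phi=\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary \ref{crit}, we have to decide when $\phi$ satisfies (R). If $\phi\in\phmn$, it does by Lemma \ref{PhiR}. The formula for $\nu_\phi$ holds because $\mu$ and $\nu$ agree in degrees below $\deg(\phi)$.

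Let $\phi\notin\phmn$. Then $\mu(\phi)=\nu(\phi)$. Indeed, otherwise (F3) gives $Q\mid_\mu\phi$ for some $Q\in\phmn$. Both initial terms are prime, so $\phi\mid_\mu Q$. Hence $\deg(\phi)\le\deg(Q)$ and $\phi\in\phmn$, a contradiction.

If $\deg(\phi)>\deg(\mu)$, take $a\in\kp(\mu)$ of degree $\deg(\mu)$ and $r=\phi\bmod a$. By (F1) applied to $a$, we get $\nu(r)\ge\mu(r)\ge\mu(\phi)=\nu(\phi)$. So (R) fails.

If $\deg(\phi)=\deg(\mu)$, then $\mu$ and $\nu$ agree in degrees below $\deg(\phi)$ by (F3). Hence $\nu_\phi=\mu_\phi=\mu$. Write $\phi=qa+r$ as in (R). By (F2), $\inm(qa)$ is a product of units, so $qa\sim_\mu c$ with $\deg(c)<\deg(\phi)$. The $\phi$-expansion of $qa-c$ is $\phi-(r+c)$, and (F1) gives $\mu(\phi)\ge\mu(qa-c)>\mu(qa)$. Therefore $\nu(r)=\mu(r)=\mu(qa)<\nu(\phi)$, and (R) holds.
\end{proof}

\section{Invariants of limit key polynomials}\label{secLKP}

\subsection{Continuous MacLane chains}\label{subsecChains}
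Fix a \emph{continuous MacLane chain} starting at $\rho=\rho_0$, that is, a sequence of ordinary augmentations
$$
\rho_i=[\rho_{i-1};\chi_i,\be_i],\qquad \be_i\in\La,\quad \deg(\chi_i)=m,\quad \chi_{i+1}\nmid_{\rho_i}\chi_i\qquad(i\ge1).
$$
All $\rho_i$ have trivial support and agree with $\rho$ in degrees below $m$. The difference $h_i=\chi_{i+1}-\chi_i$ satisfies $\rho(h_i)=\be_i$. Indeed, a smaller value would give $\chi_{i+1}\sim_{\rho_i}h_i$, a larger one would give $\chi_{i+1}\sim_{\rho_i}\chi_i$, and both are excluded. It follows that
$$
\be_i=\rho_i(\chi_{i+1})<\be_{i+1},
$$
and that the $\rho_i$ with $i\ge1$ have a common value group $\gi$.

A polynomial $f$ is \emph{stable} if $\rho_i(f)$ is constant for large $i$. Assume that some polynomial is not stable, and fix a \emph{limit key polynomial} $\phi$: a monic non-stable polynomial of least degree. This covers the \emph{essential} chains of \cite{A}, which are those with $\deg(\phi)>m$.

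For $i\ge1$, we use the valuation $\rho_i$ to define
$$
t_i=t_{\chi_i}(\phi),\qquad \ep_i=\ep(\chi_i),\qquad I_i=I(\chi_i),\qquad b_i=b(\chi_i).
$$

\begin{remark}
In \cite{A}, the data $\ep_i$, $I_i$, $b_i$ are computed with any valuation $\nu$ lying above the whole chain. The result is the same, because $\nu(a)=\rho(a)$ for $\deg(a)<m$, and $\nu(\chi_i)=\be_i$.

To check this well-known fact, divide $\chi_1=qa+r$. By induction on $\deg(a)$ and Lemma \ref{PhiR}, $\nu(r)=\rho(r)<\be_1\le\nu(\chi_1)$. So $\nu(qa)=\rho(r)=\rho_1(qa)$, and $\nu\ge\rho_1$ forces $\nu(a)=\rho(a)$. Then $\nu(\chi_{i+1})>\be_i=\nu(h_i)$ gives $\nu(\chi_i)=\be_i$.
\end{remark}

\subsection{The invariants $\ti$ and $\bi$}
The finite set $B=\{b\ge1\mid\partial_b\phi\ne0\}$ has least element $\ml(\phi)$. For $b\in B$, the polynomial $\partial_b\phi$ has smaller degree than $\phi$, so it has a stable value $c_b\in\gi$.

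\begin{lemma}\label{tb}
For all large $i$, the product $t_ib_i$ is the largest $b\in B$ minimizing $c_b+b\,\ep_i$.
\end{lemma}

\begin{proof}
Since $\chi_i\in\Phi_{\rho_{i-1},\rho_i}$, Lemma \ref{PhiR} allows us to apply Proposition \ref{key} to $\nu=\rho_i$ and $Q=\chi_i$. By (\ref{formula}), $t_ib_i$ is the largest $b\ge0$ minimizing $\rho_i(\partial_b\phi)+b\,\ep_i$.

It remains to exclude $t_i=0$. In that case, $a=\phi\bmod\chi_i$ would satisfy
$$
\rho_j(\phi-a)\ge\rho_i(\phi-a)>\rho_i(a)=\rho_j(a)\qquad\text{for all }j\ge i.
$$
Then $\rho_j(\phi)=\rho(a)$ for all $j\ge i$, and $\phi$ would be stable.
\end{proof}

The next lemma is known; see \cite[Sec.4.1]{A} for its origin in work of Vaqui\'e and in \cite{hmos}. We prove it so that not even the existence of $\ti$ and $\bi$ is taken for granted. The argument for $I_i$ is close to that of \cite[Sec.2]{NN}.

\begin{lemma}\label{stab}
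There are positive integers $\ti$, $\bi$ such that $t_i=\ti$ and $I_i=\{\bi\}$ for all large $i$.
\end{lemma}

\begin{proof}
Given finitely many $u_b\in\La$, the indices minimizing $u_b+b\ga$ cannot increase as $\ga$ grows. Indeed, if $b$ is a minimizer for $\ga$ and $b'$ is one for $\ga'>\ga$, adding the two inequalities gives $(b'-b)(\ga'-\ga)\le0$.

For $b\ge1$ we have $\rho(\partial_b\chi_i)+b\,\ep_i\ge\be_i$, with equality exactly on $I_i$. Also, $\rho(\partial_bh_i)+b\,\ep_i>\rho(h_i)=\be_i$ by the first assertion of Proposition \ref{key}. Hence, the increasing function
$$
\ga\longmapsto\min_{b\ge1}\ \{\rho(\partial_b\chi_{i+1})+b\ga\}
$$
has value $\be_i$ at $\ep_i$, with set of minimizers $I_i$. By definition, it has value $\be_{i+1}$ at $\ep_{i+1}$, with set of minimizers $I_{i+1}$. Thus $\ep_i<\ep_{i+1}$ and $\max I_{i+1}\le\min I_i$, so $I_i$ is eventually a fixed singleton.

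Since $\ep_i$ increases, Lemma \ref{tb} shows that the positive integers $t_ib_i$ are eventually non-increasing. So they become constant, and so does $t_i$.
\end{proof}

\subsection{Unbounded chains}

\begin{theorem}\label{main}
If the sequence $(\be_i)_{i\ge1}$ has no upper bound in $\gi$, then every limit key polynomial $\phi$ of the chain satisfies
$$
\ti\,\bi=\ml(\phi).
$$
\end{theorem}

\begin{proof}
Let $M=\ml(\phi)=\min B$. Since $\partial_m\chi_i=1$, we have $\ep_i\ge\be_i/m$. The $\be_i$ are increasing and unbounded, so $\ep_i$ eventually exceeds any given element of $\gi$. Hence, for all large $i$,
\begin{equation}\label{last}
c_M+M\ep_i<c_b+b\,\ep_i\qquad\text{for all }b\in B,\ b>M.
\end{equation}
By Lemma \ref{tb}, $t_ib_i=M$ for all large $i$.
\end{proof}

\begin{corollary}
In the situation of Theorem \ref{main}, $\ti=\bi=1$ if and only if $\partial_1\phi\ne0$. This always happens when $K$ has characteristic zero. \qed
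\end{corollary}

\begin{remark}
With no hypothesis on the $\be_i$, Lemma \ref{tb} gives $\ti\bi\in B$, and hence the inequality $\ti\bi\ge\ml(\phi)$ of \cite[Lem.4.5]{A}. Since the $\ep_i$ increase, equality holds if and only if (\ref{last}) holds for some $i$.
\end{remark}

\begin{remark}
The journal version of \cite{A} works with continuous families of augmentations. These are indexed by a totally ordered set without last element, and satisfy $\rho_j=[\rho_i;\chi_j,\be_j]$ and $\chi_j\not\sim_{\rho_i}\chi_i$ for $i<j$. The proofs above apply to them: read $i+1$ as any later index and $i-1$ as any earlier one.
\end{remark}

\end{document}
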